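\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{{\bf Proof.}}{\hfill $\diamond$}

\def\Hom{{\rm Hom}} \def\End{{\rm End}} \def\Ind{{\rm Ind}}
\def\Irr{{\rm Irr}} \def\Wh{{\rm Wh}}
\def\GL{{\rm GL}} \def\SL{{\rm SL}} \def\GU{{\rm GU}} \def\SU{{\rm SU}}
\def\Sp{{\rm Sp}} \def\Spin{{\rm Spin}}
\def\bG{\mathbf{G}} \def\bL{\mathbf{L}} \def\bM{\mathbf{M}}
\def\bK{\mathbf{K}} \def\bC{\mathbf{C}} \def\bT{\mathbf{T}}
\def\cE{\mathcal{E}} \def\cN{\mathcal{N}}
\def\fc{\mathfrak{c}} \def\fF{\mathfrak{F}}

\begin{document}

\title[Imprimitive modules in non-defining characteristic]{Imprimitive
irreducible modules for finite reductive groups in non-defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
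For every finite reductive group and every non-defining characteristic, we
determine the Harish-Chandra induced simple modules in terms of their
Harish-Chandra labels. In characteristic~$0$ it follows that the criterion of
Hiss and Magaard holds for all connected reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

The classification of the imprimitive irreducible modules of the finite
quasisimple groups was begun by Hiss, Husen and Magaard~\cite{HHM}. In
characteristic~$0$ it was finished by Hiss and Magaard~\cite{HM}. For all but
finitely many quasisimple groups of Lie type, a simple module in non-defining
characteristic is imprimitive exactly when it is \textit{Harish-Chandra
imprimitive}, that is, Harish-Chandra induced from a proper Levi subgroup
\cite[Theorem~6.1, Proposition~7.1]{HHM}. The main theorem of~\cite{HM} gives a
sufficient condition for an ordinary character to have this property. Its
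necessity is shown there, case by case, for simple simply connected groups.

Less is known in positive characteristic. The Suzuki and Ree groups, $G_2(q)$ and
${}^3\!D_4(q)$ are settled in~\cite{HHM}. Sch\"onnenbeck~\cite{Sch} proved that a
module of an Iwahori-Hecke algebra induced from a proper parabolic subalgebra is
never simple. Using this, Klupsch~\cite{Kl} treated $\GL_n(q)$, $\GU_n(q)$ and
the unipotent modules of certain groups of types $B$ and~$C$, and he reduced the
general problem to quasi-isolated blocks. Here we treat all finite reductive
groups and all non-defining characteristics.

Let $\bG$ be a connected reductive group with a Frobenius morphism~$F$ defining an
$\mathbb{F}_q$-structure, and put $G := \bG^F$. Let~$k$ be an algebraically closed
field of characteristic $\ell \geq 0$ with $\ell \nmid q$. Let~$Y$ be a simple
$kG$-module in the Harish-Chandra series of the cuspidal pair $(M,D)$. The group
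$W := N_G(\bM,D)/M$ acts on a real vector space~$V$, and each $v \in V$ determines
a split Levi subgroup $\bL_v \geq \bM$ (see~\ref{Walls}). Let $W^\circ$ be
generated by all the reflections in~$W$, and write $W = W^\circ \rtimes \Gamma$,
where~$\Gamma$ is the stabilizer of a chamber of~$W^\circ$. We shall see that
$\End_{kG}(R_M^G(D)) = H^\circ \rtimes \Gamma$ for an Iwahori-Hecke
algebra~$H^\circ$ of~$W^\circ$. Thus~$Y$ has a \textit{label} $(\rho,\sigma)$,
where~$\rho$ is a simple $H^\circ$-module and~$\sigma$ is a simple
$k\Gamma_\rho$-module. Here and below, subscripts denote stabilizers. We put
$W_\rho := W^\circ\Gamma_\rho$ and write~$N_\rho$ for its inverse image in
$N_G(\bM,D)$.

\begin{thm}\label{Main}
Let $Y$ be as above and let $\bL$ be a split Levi subgroup of~$\bG$.

{\rm (a)} The module~$Y$ is Harish-Chandra induced from~$L$ if and only if~$\bL$ is
$G$-conjugate to~$\bL_v$ for some $v \in V$ such that $W^\circ$ fixes~$v$
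and~$\sigma$ is induced from~$\Gamma_{\rho,v}$.

{\rm (b)} Suppose that $\ell = 0$, or that $\bG$ is simple and simply connected
and we are not in the situation of~{\rm (c)}. Then~$\Gamma$ is abelian, and~$Y$ is
Harish-Chandra induced from~$L$ if and only if some $G$-conjugate of~$\bL$
contains $N_\rho\,\bM$.

{\rm (c)} Suppose that $G = \Spin^\pm_{2n}(q)$ with $n \geq 4$, and that~$q$
and~$\ell$ are odd. Then~$Y$ is Harish-Chandra imprimitive if and only
if~$W_\rho$ fixes a non-zero vector of~$V$, or there is a line in~$V^{W^\circ}$ on
which~$\Gamma_\rho$ acts by a character $\varepsilon \neq 1$ with
$\sigma \otimes \varepsilon \cong \sigma$. The second alternative cannot be
omitted.
\end{thm}

\noindent
Part~(b) has the shape of the criterion of~\cite{HM}, with~$W^\circ$ in the role
of the connected centralizer. In characteristic~$0$ we obtain that criterion
itself, with no hypothesis on~$\bG$ and for each Levi subgroup separately.

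\begin{thm}\label{CharZero}
Let $\bG$ be any connected reductive group and $\chi \in \cE(G,[s])$. Let~$\lambda$
be a unipotent character of $C^\circ_{\bG^*}(s)^F$ such that $[\chi]$ and
$[\lambda]$ correspond under Lusztig's generalized Jordan decomposition, as
in~{\rm \cite{HM}}. Let $\bL$ and~$\bL^*$ be dual split Levi subgroups. Then~$\chi$
is Harish-Chandra induced from~$L$ if and only if some $G^*$-conjugate of~$\bL^*$
contains $C_{\bG^*}(s)^F_\lambda\,C^\circ_{\bG^*}(s)$.
\end{thm}

\noindent
Arote and Mishra~\cite{AM} have recently constructed a Jordan decomposition
commuting with Harish-Chandra induction in defining characteristic at least~$5$.
Our proof does not use such a decomposition.

The description of $\End_{kG}(R_M^G(D))$ by Geck, Hiss and Malle
\cite[Theorem~3.12]{GHM} involves a $2$-cocycle. For $\ell = 0$ it is trivial by
work of Lusztig and Geck. We need its triviality for all~$\ell$, which follows
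from the next result.

\begin{thm}\label{Extension}
Let $\bL$ be a split Levi subgroup of~$\bG$. Every simple $kL$-module extends to
its stabilizer in $N_G(\bL)$.
\end{thm}

\noindent
Two conjectures are recorded in~\cite{Kl} after Corollary~2.2. The first asserts
the ``only if'' part of~(a) below when $Z(\bG)$ is connected. The second, that
imprimitivity is a property of Harish-Chandra series, fails by~(b).

\begin{cor}\label{Series}
{\rm (a)} All modules in the series of $(M,D)$ are Harish-Chandra imprimitive if
and only if $N_G(\bM,D)\,\bM$ lies in a proper split Levi subgroup of~$\bG$.

{\rm (b)} For $\ell = 7$, the group $\Omega_{10}^+(2)$ has a Harish-Chandra series
of five modules, exactly one of which is Harish-Chandra imprimitive.
\end{cor}

Our answer is expressed in Harish-Chandra labels. We do not determine the cuspidal
modules in positive characteristic, nor the label of a module that is given in
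some other way.

The paper is organized as follows. Section~2 fixes notation and contains two
lemmas on extensions. Section~3 proves Theorem~\ref{Main}(a) under the assumption
that~$D$ extends to $N_G(\bM,D)$. Section~4 proves Theorems~\ref{CharZero}
and~\ref{Extension}, and so removes this assumption. Section~5 analyzes~$\Gamma$
for the quasisimple groups and gives the examples.

\section{Notation and preliminaries}

\subsection{Walls and chambers}\label{Walls}
If $\mathbf{H} \leq \bG$ is $F$-stable, we write $H := \mathbf{H}^F$. A
\textit{split} Levi subgroup is an $F$-stable Levi complement of an $F$-stable
parabolic subgroup. Let~$\bM$ be one. Let $V = V_M$ be the real span of the
cocharacters of the maximal split subtorus of $Z^\circ(\bM)$. The kernels of the
non-zero weights of this torus on the Lie algebra of~$\bG$ are the \textit{walls}.
We identify the chambers which they cut out with the $F$-stable parabolic
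subgroups having Levi complement~$\bM$.

For $v \in V$, let~$\bL_v$ be generated by~$\bM$ and the root subgroups whose roots
vanish on~$v$. These are precisely the split Levi subgroups containing~$\bM$. The
group $W_G(M) := N_G(\bM)/M$ acts faithfully on~$V$, and the stabilizer of~$v$ is
$W_{L_v}(M)$. In particular, the fixed hyperplane of a reflection in $W_G(M)$ is a
wall, and a generic point of a wall has a stabilizer of order at most~$2$.

\subsection{Harish-Chandra series}\label{HCSeries}
We use the following facts; see \cite{GHM} and \cite[Chapters~1,~3]{CE}.
Harish-Chandra induction is exact, faithful and transitive, is independent of the
parabolic subgroup, and satisfies the Mackey formula. Each simple $kG$-module lies
in the series of a cuspidal pair $(M,D)$, which is unique up to conjugacy. This
series consists of the simple quotients of $I := R_M^G(D)$, and also of the simple
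submodules of~$I$. The algebra $H := \End_{kG}(I)$ has dimension~$|W|$. The functor
$\fF := \Hom_{kG}(I,-)$ induces a bijection from the series onto the set of simple
right $H$-modules.

\subsection{Groups with the same commutator subgroup}\label{Overgroups}
Let $\bG \leq \tilde\bG$ be connected reductive groups with the same commutator
subgroup and compatible Frobenius morphisms. Put $\tilde\bM := \bM Z(\tilde\bG)$.
Then $W_{\tilde G}(\tilde M) = W_G(M)$, and this group acts trivially on the abelian
group $\tilde M/M \cong \tilde G/G$. Hence $\tilde M$-conjugate simple $kM$-modules
have the same stabilizer in $W_G(M)$.

Let~$\tilde D$ be a simple $k\tilde M$-module lying over~$D$. It is cuspidal; denote
its stabilizer in $W_G(M)$ by~$\tilde W$. For $w \in W$, Clifford theory gives
${}^w\tilde D \cong \tilde D \otimes \xi$ with a linear character~$\xi$ of
$\tilde G/G$. Therefore
\begin{equation}\label{Twist}
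W/(W \cap \tilde W) \text{ embeds into a quotient of } \Hom(\tilde G/G, k^\times).
\end{equation}

\subsection{Two lemmas on extensions}

\begin{lem}\label{Graph}
Let $H^\circ$ be an Iwahori-Hecke algebra over~$k$ of a finite Coxeter group.
Let~$\Delta$ be a finite group of automorphisms of~$H^\circ$, not necessarily
acting faithfully, which permutes the standard generators through automorphisms
of the Coxeter graph. Then every simple $H^\circ$-module~$\rho$ extends to
$H^\circ \rtimes \Delta_\rho$.
\end{lem}
\begin{prf}
We may take for~$\Delta$ the group of all graph automorphisms preserving the
parameters. Write $\rho = \bigotimes \rho_i$ according to the components of the
graph. Then~$\Delta_\rho$ is a direct product of wreath products
$\Delta_i \wr S_{m_i}$. Here~$\Delta_i$ is the stabilizer of~$\rho_i$ among the
automorphisms of one component, so $\Delta_i \leq S_3$. As the Sylow subgroups
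of~$\Delta_i$ are cyclic, $H^2(\Delta_i,k^\times) = 0$, and~$\rho_i$ extends. The
$m_i$th tensor power of an extension carries an action of the wreath product.
\end{prf}

\smallskip\noindent
For another recent result that carries extendibility over to Brauer characters,
see Feng and Wu \cite[Theorem~4.1]{FW}.

\begin{lem}\label{Transfer}
Let $L \unlhd N$ be finite groups such that every $\chi \in \Irr(L)$ extends
to~$N_\chi$. Then every irreducible $\ell$-Brauer character~$\varphi$ of~$L$ extends
to~$N_\varphi$.
\end{lem}
\begin{prf}
The obstruction is a class in $H^2(N_\varphi/L,k^\times)$. It suffices to show that
it vanishes on a Sylow $m$-subgroup~$S/L$ for each prime $m \neq \ell$. By Brauer's
characterization of characters, $g \mapsto \varphi(g_{\ell'})$ is a generalized
character $\sum_\chi a_\chi \chi$. It is $S$-invariant. Restricting it to the
$\ell$-regular elements gives $\sum_\chi a_\chi d_{\chi\varphi} = 1$, where the
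$d_{\chi\varphi}$ are the decomposition numbers.

Each non-trivial $S$-orbit contributes a multiple of~$m$ to this sum. So there is
an $S$-invariant~$\chi$ with $m \nmid d_{\chi\varphi}$. Extend~$\chi$ to~$S$ and
reduce modulo~$\ell$. Some irreducible constituent of the reduction restricts
to~$e\varphi$ with $m \nmid e$. It yields a projective representation of~$S/L$ of
degree~$e$ belonging to the inverse of the obstruction class. Taking determinants
shows that~$e$ annihilates this class, whose order is a power of~$m$.
\end{prf}

\section{Hecke algebras and Harish-Chandra induction}

In this section we assume that~$D$ extends to $N_G(\bM,D)$, and we fix an extension.

\subsection{The endomorphism algebra}\label{Endo}
A wall is a \textit{mirror} if it is fixed pointwise by a reflection in~$W$.
Let~$\fc$ be the chamber of~$W^\circ$ stabilized by~$\Gamma$. It determines the
simple reflections of~$W^\circ$. Let~$|w|$ be the number of mirrors
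separating~$\fc$ from~$w\fc$. The construction below follows Howlett and
Lehrer~\cite{HL} and~\cite{GHM}. We include it because we need the relations
without any signs.

For a parabolic subgroup $P = MU$ put $e_U := |U|^{-1}\sum_{u \in U} u$ and
$I_P := kGe_U \otimes_{kM} D$. Fix $\sqrt q \in k$. For $P' = MU'$ put
$\nu_{P'P} := \sqrt q^{\,\dim \mathbf U - \dim (\mathbf U \cap \mathbf U')}$. For
$w \in W$ let $\dot w$ be a representative. Define $kG$-homomorphisms
\begin{align*}
j_{P'P} &: I_P \to I_{P'}, & x \otimes d &\mapsto \nu_{P'P}\, xe_{U'} \otimes d,\\
\lambda_w &: I_P \to I_{wP}, & x \otimes d &\mapsto x\dot w^{-1} \otimes \dot w d.
\end{align*}
Then $\lambda_x\lambda_y = \lambda_{xy}$ and
$\lambda_w j_{P'P} = j_{wP',wP}\lambda_w$. Choose $P \subseteq \fc$, identify~$I$
with~$I_P$, and put $T_w := \lambda_w j_{w^{-1}P,P} \in H$. Thus
\begin{equation}\label{Tw}
T_w(e_U \otimes d) = \nu_{w^{-1}P,P}\; e_U \dot w^{-1} e_U \otimes \dot w d.
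\end{equation}

\begin{prop}\label{Relations}
The $T_w$ form a basis of~$H$. We have $T_xT_y = T_{xy}$ if $|xy| = |x| + |y|$, and
$T_t^2 = 1 + c_tT_t$ with $c_t \in k$ for each simple reflection~$t$. Moreover,
\begin{equation}\label{Gallery}
j_{P''P'}\,j_{P'P} = j_{P''P}
\end{equation}
for any three chambers such that no mirror separates~$P'$ from both~$P$ and~$P''$.
\end{prop}
\begin{prf}
For $d \neq 0$, the element~(\ref{Tw}) is non-zero and is supported on
$P\dot w^{-1}P$. These double cosets are distinct and $\dim H = |W|$, so we have a
basis. This does not depend on the position of~$P$.

Suppose that no wall at all separates~$P'$ from both~$P$ and~$P''$. Then
$U' = (U' \cap U)(U' \cap U'')$, whence $e_Ue_{U'}e_{U''} = e_Ue_{U''}$. Also
$\nu_{P''P'}\nu_{P'P} = \nu_{P''P}$. So~(\ref{Gallery}) holds in this case.

Next let~$P$ and~$P'$ be adjacent along a wall~$\mathfrak h$. The element
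$e_Ue_{U'}e_U$ is supported on the parabolic subgroup generated by~$P$ and~$P'$.
Its part supported on~$P$ is $|U' : U \cap U'|^{-1}e_U$. Expanding in the basis,
we obtain
\begin{equation}\label{RankOne}
j_{PP'}j_{P'P} = \begin{cases} 1 & \text{if $\mathfrak h$ is not a mirror,}\\
1 + c\,\lambda_tj_{P'P} & \text{if $\mathfrak h$ is the mirror of $t$,}
\end{cases}
\end{equation}
for some $c \in k$.

We now prove~(\ref{Gallery}) by induction on the distance from~$P'$ to~$P''$.
Let~$P_1$ follow~$P'$ in a minimal gallery from~$P'$ to~$P''$, so that
$j_{P''P'} = j_{P''P_1}j_{P_1P'}$. If the wall between~$P'$ and~$P_1$ does not
separate~$P'$ from~$P$, then $j_{P_1P'}j_{P'P} = j_{P_1P}$ by the special case.
Otherwise this wall is not a mirror and $j_{P'P} = j_{P'P_1}j_{P_1P}$, so
that~(\ref{RankOne}) gives the same equation. The triple $(P,P_1,P'')$ satisfies
the hypothesis, and the induction is complete.

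We have $T_xT_y = \lambda_{xy}\,j_{(xy)^{-1}P,\,y^{-1}P}\,j_{y^{-1}P,\,P}$.
By~(\ref{Gallery}), this is~$T_{xy}$ if $|xy| = |x|+|y|$. If~$P_1$ is another
chamber in~$\fc$, then~(\ref{Gallery}) shows that~$j_{P_1P}$ is an isomorphism
which matches the operators~$T_w$ for~$P$ with those for~$P_1$. To
compute~$T_t^2$ we may therefore take~$P$ adjacent to the mirror of~$t$. Then
$T_t^2 = j_{P,tP}\,j_{tP,P}$, and~(\ref{RankOne}) applies.
\end{prf}

\smallskip\noindent
Thus every~$T_w$ is invertible, and $H = H^\circ \rtimes \Gamma$, where~$H^\circ$ is
spanned by the~$T_w$ with $w \in W^\circ$. For a simple $H^\circ$-module~$\rho$,
choose an extension~$\hat\rho$ to $H^\circ \rtimes \Gamma_\rho$ by
Lemma~\ref{Graph}. By Clifford theory, the modules
$$[\rho,\sigma] := (\hat\rho \otimes \sigma)
\otimes_{H^\circ \rtimes \Gamma_\rho} H,$$
with~$\sigma$ a simple $k\Gamma_\rho$-module, are the simple $H$-modules. The pair
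$(\rho,\sigma)$ is unique up to the action of~$\Gamma$. It is the label of~$Y$ if
$\fF(Y) \cong [\rho,\sigma]$. Other choices of the extensions multiply~$\sigma$ by
a linear character, which affects none of our conditions.

\subsection{Levi subgroups}
Let~$v$ lie in the closure~$\bar\fc$. Then $W_v = W^\circ_v \rtimes \Gamma_v$, and
$W_v^\circ$ is a standard parabolic subgroup of~$W^\circ$. The~$T_w$ with
$w \in W_v$ span a subalgebra $H_v = H_v^\circ \rtimes \Gamma_v$. Each coset~$W_vx$
has a representative~$x$ with $|wx| = |w|+|x|$ for all $w \in W_v$. We call such a
representative \textit{reduced}. The~$T_x$, for a set of reduced representatives,
form a basis of~$H$ as a left $H_v$-module. The next lemma is essentially
\cite[Lemma~2.1]{Kl}.

\begin{lem}\label{Comparison}
Let $v \in \bar\fc$ and $L := L_v$. Then~$R_L^G$ identifies $\End_{kL}(R_M^L(D))$
with~$H_v$. Let~$X$ be a simple $kL$-module in the series of $(M,D)$, and put
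$E := \Hom_{kL}(R_M^L(D),X)$. Then $\fF(R_L^G(X)) \cong E \otimes_{H_v} H$, and this
module is simple if and only if $R_L^G(X)$ is simple.
\end{lem}
\begin{prf}
Choose $P \subseteq \fc$ with~$v$ in its closure. Put $Q := PL$, with unipotent
radical~$U_Q$. As $e_U = e_{U_Q}e_{U \cap L}$, formula~(\ref{Tw}) shows
that~$R_L^G$ sends~$T_w$ to~$T_w$ for $w \in W_v$.

Consider the map $f \otimes h \mapsto R_L^G(f) \circ h$ from $E \otimes_{H_v} H$ to
$\fF(R_L^G(X))$. For $f \neq 0$, the homomorphism $R_L^G(f) \circ T_x$ is non-zero,
and its values on $e_U \otimes D$ are supported on $P\dot x^{-1}Q$. These double
cosets are distinct for distinct cosets~$W_vx$, so our map is injective. The
Mackey formula, the cuspidality of~$D$ and the uniqueness of the cuspidal pair
of~$X$ give $\dim \fF(R_L^G(X)) = |W:W_v|\dim E$. So the map is bijective.

The module $R_L^G(X)$ is both a quotient and a submodule of~$I$. If it is simple,
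then so is its image under~$\fF$. Conversely, suppose that this image is simple,
and let~$S$ be a simple submodule of $R_L^G(X)$. Then $\fF(S) \neq 0$, so
$\fF(S) = \fF(R_L^G(X))$. Hence a surjection $I \to R_L^G(X)$ has its image
in~$S$.
\end{prf}

\subsection{Reflections}
For $\Gamma = 1$, the following result gives Sch\"onnenbeck's theorem. The proof
adapts the test in \cite[Chapter~2]{HHM}, which uses an element centralizing the
intersection of a subgroup with a conjugate.

\begin{prop}\label{Reflections}
Let $v \in \bar\fc$ and let $E \neq 0$ be an $H_v$-module. If~$W^\circ$ does not
fix~$v$, then $E \otimes_{H_v} H$ has a non-scalar endomorphism.
\end{prop}
\begin{prf}
Let~$t$ be a simple reflection with $tv \neq v$. Let~$\alpha$ be its simple root,
taken with respect to a $W$-invariant scalar product. An element fixes~$v$
and~$tv$ if and only if it fixes~$v$ and~$\alpha$. For small $\epsilon > 0$, the
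vector $u := v - \epsilon\alpha$ lies in~$\bar\fc$, and
$$W_u = W_v \cap W_\alpha = W_v \cap tW_vt.$$
We have $|tw| = |wt| = |w|+1$ for $w \in W_v$. As~$t$ centralizes~$W_u$,
Proposition~\ref{Relations} shows that~$T_t$ centralizes~$H_u$.

Let~$\mathcal X$ be a set of reduced representatives for $W_u \backslash W_v$, and put
$$z := \sum_{x \in \mathcal X} T_{x^{-1}}T_tT_x.$$
We claim that~$z$ centralizes~$H_v$. The coefficient of~$T_1$ in~$T_xT_y$ is
$\delta_{xy,1}$. It follows that the coordinate projection $\pi : H_v \to H_u$ is a
map of $H_u$-bimodules with $\pi(T_xT_{y^{-1}}) = \delta_{x,y}$ for
$x, y \in \mathcal X$. For $h \in H_v$ put $h_{xy} := \pi(T_xhT_{y^{-1}})$. Then
$T_xh = \sum_y h_{xy}T_y$ and $hT_{y^{-1}} = \sum_x T_{x^{-1}}h_{xy}$. As~$T_t$
commutes with the~$h_{xy}$, we get $zh = hz$.

Thus $e \otimes h \mapsto e \otimes zh$ is an endomorphism of $E \otimes_{H_v} H$.
It sends $e \otimes 1$ to $\sum_x eT_{x^{-1}} \otimes T_{tx}$. The cosets $W_vtx$,
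$x \in \mathcal X$, are pairwise distinct, and they differ from~$W_v$. For
$e \neq 0$ each summand is non-zero, so the sum is not a multiple of
$e \otimes 1$.
\end{prf}

\subsection{The proof of Theorem~\ref{Main}(a) when $D$ extends}\label{ProofA}
Suppose that $Y \cong R_L^G(X)$. Then~$X$ is simple, and its cuspidal pair is
$G$-conjugate to $(M,D)$. After conjugation we may assume that~$X$ lies in the
series of $(M,D)$ and that $\bL = \bL_v$ with $v \in \bar\fc$. By
Lemma~\ref{Comparison} and Proposition~\ref{Reflections}, the group~$W^\circ$
fixes~$v$.

Now let~$v$ be any vector fixed by~$W^\circ$. Then $H_v = H^\circ \rtimes \Gamma_v$.
The simple $H_v$-modules are given by the pairs $(\rho',\tau)$, where~$\rho'$ is a
simple $H^\circ$-module and~$\tau$ is a simple $k\Gamma_{\rho',v}$-module. Inducing
such a module to~$H$ gives $[\rho',\Ind_{\Gamma_{\rho',v}}^{\Gamma_{\rho'}}(\tau)]$.
This is isomorphic to $[\rho,\sigma]$ if and only if $(\rho',\Ind(\tau))$ is
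$\Gamma$-conjugate to $(\rho,\sigma)$. Replacing~$v$ by a $\Gamma$-conjugate does
not change the $G$-class of~$\bL_v$. So both implications follow from
Lemma~\ref{Comparison}. \hfill$\diamond$

\section{Descent from groups with connected center}

\subsection{Characteristic zero}
Let $\ell = 0$, and let $\bG \leq \tilde\bG$ be a regular embedding. We use the
notation of~\ref{Overgroups} and two known results. First, every cuspidal
module~$D$ extends to $N_G(\bM,D)$ (Lusztig \cite[8.6]{Lu}, Geck~\cite{Ge}). Thus
Section~3 applies. Second, as $Z(\tilde\bG)$ is connected, $\tilde W$ is generated
by reflections~$t$ with the following property \cite[8.5,~8.6]{Lu}. If $\bK = \bL_v$
for a generic fixed vector~$v$ of~$t$, then $R_{\tilde M}^{\tilde K}(\tilde D)$ has
two constituents, of different dimensions.

\begin{lem}\label{AbelianZero}
If $\ell = 0$, then $\tilde W \leq W^\circ$ and $\Gamma$ is abelian.
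\end{lem}
\begin{prf}
Let~$t$ and~$\bK$ be as above, and suppose that $t \notin W$. Then $R_M^K(D)$ is
simple. As $\tilde K/K$ is abelian, all constituents of
$\Ind_K^{\tilde K}(R_M^K(D)) \cong R_{\tilde M}^{\tilde K}(\Ind_M^{\tilde M}(D))$
have the same dimension. But this module contains
$R_{\tilde M}^{\tilde K}(\tilde D)$, a contradiction. So $\tilde W \leq W^\circ$,
and $\Gamma \cong W/W^\circ$ is abelian by~(\ref{Twist}).
\end{prf}

\subsection{The proof of Theorem~\ref{CharZero}}
Sufficiency is \cite[Theorem~1.1(a)]{HM}. For the converse, let
$\chi = R_L^G(\vartheta)$. After conjugating~$\bL^*$ we have $s \in L^*$ and
$\vartheta \in \cE(L,[s])$. Let $\tilde\vartheta \in \Irr(\tilde L)$ lie
over~$\vartheta$, with cuspidal pair $(\tilde M,\tilde D)$. Then~$\vartheta$ lies in
the series of $(M,D)$ for some constituent~$D$ of the restriction of~$\tilde D$.
Write $\bL = \bL_v$. By~\ref{ProofA}, the group~$W^\circ$ fixes~$v$, and so
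does~$\tilde W$ by Lemma~\ref{AbelianZero}. Lemma~\ref{Comparison}, applied
to~$\tilde G$, now shows that $R_{\tilde L}^{\tilde G}(\tilde\vartheta)$ is
irreducible.

Let $c(\chi)$ and $c(\vartheta)$ be the numbers of conjugates of~$\chi$
under~$\tilde G$ and of~$\vartheta$ under~$\tilde L$. By \cite[Theorem~3.5]{HM},
the character $R_{\tilde L}^{\tilde G}(\tilde\vartheta)$ has $c(\vartheta)/c(\chi)$
constituents, and $c(\vartheta) = c(\chi)$ implies
$C^\circ_{\bG^*}(s) \leq \bL^*$. Given this inclusion, \cite[Corollary~3.6]{HM}
states that~$\chi$ is induced from an element of $\cE(L,[s])$ if and only if
$C_{\bG^*}(s)^F_\lambda \leq \bL^*$. \hfill$\diamond$

\subsection{The proof of Theorem~\ref{Extension}}
By Lemma~\ref{Transfer} we may assume that $\ell = 0$. Let~$X$ be a simple
$kL$-module with cuspidal pair $(M,D)$. We may write $\bL = \bL_v$ with
$v \in \bar\fc$. Let~$\Delta$ consist of the elements of~$W$ which normalize~$\bL$
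and stabilize the chamber of~$W_v^\circ$ containing~$\fc$. Let
$\hat\Delta \leq N_G(\bM,D)$ be its inverse image. Then
$\Delta \cap W_v = \Gamma_v$. By the uniqueness of cuspidal pairs, the stabilizer
of~$X$ in $N_G(\bL)$ lies in~$L\hat\Delta$.

Carry out the construction of~\ref{Endo} in~$\bL$. Thus~$P$ is now a parabolic
subgroup of~$L$, and $J := I_P = R_M^L(D)$ has endomorphism algebra~$H_v$. For
$n \in \hat\Delta$ with image $w \in \Delta$, define a linear map on~$J$ by
$$\theta_n(x \otimes d) := j_{P,wP}(nxn^{-1} \otimes nd).$$
No mirror of~$W_v^\circ$ separates~$P$ from~$wP$. Hence~(\ref{Gallery}) shows
that~$\theta$ is a representation of~$\hat\Delta$, and that
$$\theta_n\, g\, \theta_n^{-1} = ngn^{-1} \quad (g \in L), \qquad
\theta_nT_y\theta_n^{-1} = T_{wyw^{-1}} \quad (y \in W_v).$$
If $n \in L$, then $\theta_n = n \circ T_w$.

We have $X \cong E \otimes_{H_v} J$ with $E := \Hom_{kL}(J,X)$. Let~$\rho$ be a
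simple $H_v^\circ$-submodule of~$E$, and put $\Delta' := \Gamma_v\Delta_\rho$. By
Clifford's theorem, the stabilizer of~$X$ lies in~$L\hat\Delta'$, where
$\hat\Delta'$ is the inverse image of~$\Delta'$. By Lemma~\ref{Graph}, there is an
extension~$\hat\rho$ of~$\rho$ to $H_v^\circ \rtimes \Delta_\rho$. Then~$E$ is
induced from the module $\hat\rho \otimes \tau$ of
$H_v^\circ \rtimes \Gamma_{v,\rho}$, for a simple $k\Gamma_{v,\rho}$-module~$\tau$.
As $\Gamma \cong W/W^\circ$ is abelian, $\tau$ is the restriction of a linear
character~$\hat\tau$ of~$W$. Inducing $\hat\rho \otimes \hat\tau$ from
$H_v^\circ \rtimes \Delta_\rho$ to $H_v^\circ \rtimes \Delta'$ therefore gives an
extension of~$E$.

Let $n \in \hat\Delta'$, with image~$w$, act on $E \otimes_{H_v} J$ by
$e \otimes y \mapsto ew^{-1} \otimes \theta_n y$. By the formulas above, this is a
well-defined action. It agrees with the given action on $L \cap \hat\Delta'$, and
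it is compatible with conjugation on~$L$. Thus~$X$ extends to~$L\hat\Delta'$.
\hfill$\diamond$

\subsection{Consequences}
Theorem~\ref{Main}(a) is now proved for all~$\ell$. If~$\Gamma$ is abelian,
then~$\sigma$ has dimension~$1$, and the condition in~(a) says that~$W_\rho$
fixes~$v$. This is equivalent to $N_\rho \leq \bL_v$. So for
Theorem~\ref{Main}(b) it only remains to show that~$\Gamma$ is abelian, which we
have done for $\ell = 0$.

We can also prove Corollary~\ref{Series}(a). If~$W$ fixes a vector~$v$ with
$\bL_v \neq \bG$, then the whole series is induced from~$L_v$. Conversely, send
each~$T_t$ to a root of $x^2 - c_tx - 1$ which depends only on~$c_t$. This defines
a $\Gamma$-stable $H^\circ$-module~$\rho$ of dimension~$1$. By
Theorem~\ref{Main}(a), the module with label $(\rho,1)$ is Harish-Chandra
imprimitive only if~$W$ fixes such a vector.

\section{The quasisimple groups of Lie type}

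\subsection{Introduction}\label{Whittaker}
From now on~$\bG$ is simple and simply connected, and $\ell > 0$. We single out a
constituent of a restricted module by a Whittaker functional, a device familiar
from the theory of $p$-adic groups.

Fix an $F$-stable pinning $(x_\alpha)$ of~$\bG$ for which~$\bM$ is standard. Each
$w \in W_G(M)$ is represented by a unique $F$-stable element of the Weyl group
which permutes the simple roots of~$\bM$. Its Tits lift~$n_w$ lies in~$G$, and
$n_wx_\alpha(t)n_w^{-1} = x_{w\alpha}(t)$ for these roots \cite[9.3.5]{Sp}.

Let~$J$ be an $F$-stable and $W_G(M)$-stable union of components of the Dynkin
diagram of~$\bM$. Let~$U_J$ be the corresponding maximal unipotent subgroup of the
finite group. Apply a non-trivial character $\mathbb{F}_q \to k^\times$ to the sum
of the coordinates at the simple roots in~$J$. This gives a non-degenerate
character~$\psi$ of~$U_J$, which is fixed by every~$n_w$. We write $\Wh(-)$ for the
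$\psi$-eigenspace of a module.

\subsection{The classical groups}\label{Classical}
Let~$G$ be one of $\SL_n(q)$, $\SU_n(q)$, $\Sp_{2n}(q)$, or a spin group. Let
$\tilde G$ be $\GL_n(q)$, $\GU_n(q)$, $\Sp_{2n}(q)$, or the special Clifford group,
respectively. Then $\tilde G/G$ is cyclic, and
$$\tilde M = \GL_{a_1}(q') \times \cdots \times \GL_{a_r}(q') \times \tilde G_0,
\qquad \tilde D = D_1 \otimes \cdots \otimes D_r \otimes D_0.$$
Here $q' = q^2$ in the unitary case and $q' = q$ otherwise. The
group~$\tilde\bG_0$ is of the same kind as~$\tilde\bG$, and it is trivial if
$G = \SL_n(q)$. In the Clifford case it contains the scalars~$\GL_1$
(see~\cite{As}), and we denote by~$\omega$ the character by which these act
on~$D_0$.

The group $W_G(M)$ acts by signed permutations of vectors $e_1, \ldots, e_r$,
preserving the~$a_i$. There are no signs for $\SL_n(q)$. A sign change at~$i$
replaces~$D_i$ by a module~$D_i^\vee$. This is the dual of~$D_i$, twisted by the
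field automorphism in the unitary case and by $\omega \circ \det$ in the Clifford
case.

In type~$D$, let $W^+ \leq W_G(M)$ consist of the elements with an even number of
sign changes at indices with~$a_i$ odd. In the other types put $W^+ := W_G(M)$.
For $w \in W^+$, the lift~$n_w$ centralizes the standard maximal torus
of~$\tilde\bG_0$ and fixes its simple roots. Hence~$n_w$
centralizes~$\tilde\bG_0$.

\begin{lem}\label{Stabilizer}
An element $w \in W^+$ lies in~$W$ if and only if
${}^w\tilde D \cong \tilde D \otimes \xi$ for a linear character~$\xi$
of~$\tilde G/G$.
\end{lem}
\begin{prf}
Necessity was noted in~\ref{Overgroups}. For the converse, let~$J$ correspond to
the factors $\GL_{a_i}(q')$. Cuspidal simple modules of general linear groups have
a Whittaker space of dimension~$1$ (see \cite[Chapter~III]{Vi}). So
$\Wh(\tilde D) \cong D_0$. The restriction of~$D_0$ to $G_0 := \tilde G_0 \cap G$
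is multiplicity free, as $\tilde G_0/G_0$ is cyclic.

Replacing~$D$ by an $\tilde M$-conjugate, we may assume that $\Wh(D) \neq 0$. If
${}^w\tilde D \cong \tilde D \otimes \xi$, then~${}^{n_w}D$ is also a constituent of
the restriction of~$\tilde D$. Moreover, $\Wh({}^{n_w}D) \cong \Wh(D)$ as
$kG_0$-modules. If the two constituents were not isomorphic, then~$D_0$ would
contain $\Wh(D)$ twice.
\end{prf}

\begin{prop}\label{ClassicalGamma}
If~$\bG$ is not of type~$D$, then~$\Gamma$ is cyclic. In type~$D$, the
group~$\Gamma$ has an elementary abelian subgroup of index at most~$2$. It is
itself elementary abelian if~$q$ is even or $\ell = 2$.
\end{prop}
\begin{prf}
Partition the indices according to the isomorphism classes of the sets
$\{D_i,D_i^\vee\}$, or of the~$D_i$ if $G = \SL_n(q)$. Let~$B$ be the group of all
(signed) permutations which stabilize $D_1 \otimes \cdots \otimes D_r$. It is a
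direct product with one factor for each class. This factor is a reflection group
of type~$B_m$ if $D_i \cong D_i^\vee$, and a symmetric group otherwise. We have
$\tilde W \leq B$.

Outside type~$D$ we have $\tilde W = B$, and $B \leq W^\circ$ by
Lemma~\ref{Stabilizer}. So~$\Gamma$ is cyclic by~(\ref{Twist}).

In type~$D$, replace each factor of type~$B_m$ by its subgroup of type~$D_m$, and
call the result~$B'$. Then~$B'$ is generated by reflections and lies in
$W^+ \cap \tilde W$. Hence $B' \leq W^\circ$. As~$B/B'$ is an elementary abelian
$2$-group, so is the image of $W \cap \tilde W$ in~$\Gamma$. If
${}^w\tilde D \cong \tilde D \otimes \xi$, then~$\xi$ is trivial on the scalars. The
spinor norm of a scalar is its square, so $\xi^2 = 1$. Thus
$|W : W \cap \tilde W| \leq 2$, and this index is~$1$ if~$q$ is even or
$\ell = 2$.
\end{prf}

\smallskip\noindent
This proves Theorem~\ref{Main}(b) for the classical groups. In the situation of
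Theorem~\ref{Main}(c) it gives $\dim \sigma \leq 2$. Suppose that~$\sigma$ is induced
from~$\Gamma_{\rho,v}$, where $0 \neq v \in V^{W^\circ}$. Then the
$\Gamma_\rho$-orbit of~$v$ has at most two elements. Either their sum is a non-zero
fixed vector, or the orbit is $\{\pm v\}$. In the latter case~$\Gamma_\rho$ acts
on~$\mathbb{R}v$ by a character~$\varepsilon$ of order~$2$. As~$\ell$ is odd,
$\sigma$ is induced from $\ker \varepsilon$ if and only if
$\sigma \otimes \varepsilon \cong \sigma$. So the equivalence in~(c) follows
from~(a).

Outside type~$D$, Lemma~\ref{Stabilizer} determines~$W$ completely, and
Theorem~\ref{Main}(b) takes the following form.

\begin{cor}
{\rm (a)} If $G = \SL_n(q)$, then~$Y$ is Harish-Chandra primitive if and only
if~$W_\rho$ is transitive on $\{e_1,\ldots,e_r\}$.

{\rm (b)} If~$G$ is $\SU_n(q)$ or $\Spin_{2n+1}(q)$, then~$Y$ is Harish-Chandra
primitive if and only if $-e_i \in W_\rho\, e_i$ for all~$i$.

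{\rm (c)} If $G = \Sp_{2n}(q)$, then~$Y$ is Harish-Chandra primitive if and only if
$D_1, \ldots, D_r$ are self-dual.
\end{cor}

\subsection{The exceptional groups}
The next proposition completes the proof of Theorem~\ref{Main}(b). We use the
standard properties of Lusztig induction and Lusztig series from \cite{DM} and
\cite[Chapters~8,~9]{CE}.

\begin{prop}
If~$G$ is of exceptional type, including ${}^3\!D_4$, then~$\Gamma$ is abelian.
\end{prop}
\begin{prf}
A finite subgroup of the orthogonal group of a plane is cyclic or generated by
reflections. So we may assume that $\dim V \geq 3$. The Dynkin diagrams then leave
two possibilities.
\begin{itemize}
\item[($\alpha$)] The group $[\bM,\bM]^F$ is a product of groups $\SL_a(q^d)$.
\item[($\beta$)] The type of $(\bG,\bM)$ is $(E_7,D_4)$, $(E_8,D_4)$,
$(E_8,D_4A_1)$ or $(E_8,D_5)$.
\end{itemize}
In case~($\beta$), $Z(\bM)$ is connected. For~$E_7$ this holds because~$\bM$ lies
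in a Levi subgroup of type~$E_6$, and the component group of the center of the
latter has order dividing both~$2$ and~$3$.

Let~$\varphi$ be the Brauer character of~$D$, extended by zero. By the theorem of
Brou\'e and Michel, there is a semisimple $\ell'$-element $s \in M^*$, unique up to
conjugacy, such that~$\varphi$ lies in the span of
$\cE_\ell(M,[s]) = \bigcup_{s'} \cE(M,[ss'])$. Here~$s'$ runs through the
$\ell$-elements of $C_{M^*}(s)$. Let~$\cN$ be the stabilizer of the class of~$s$ in
$W_G(M) = W_{G^*}(M^*)$. Then $W \leq \cN$. Put $\bC := C^\circ_{\bG^*}(s)$ and
$\bK := C^\circ_{\bM^*}(s)$. Every element of~$\cN$ has a representative in
$C_{G^*}(s)$, and this representative normalizes~$\bK$.

\smallskip
\textit{Step 1. The quotient of~$\cN$ by its reflection subgroup is abelian.}
Call an $F$-stable maximal torus of~$\bM$ or~$\bM^*$ \textit{elliptic} if it lies in
no proper split Levi subgroup. As~$D$ is cuspidal, $\varphi$ is orthogonal to
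$R_\bT^\bM(\theta)$ unless~$\bT$ is elliptic. The regular character is uniform and
$\varphi(1) \neq 0$, so~$\varphi$ is not orthogonal to all $R_\bT^\bM(\theta)$.
Hence~$\bK$ contains an elliptic torus of~$\bM^*$. It follows that~$\bK$ is a split
Levi subgroup of~$\bC$ with $V_K = V_{M^*}$. Thus $W_C(K)$ is a normal subgroup
of~$\cN$, and the quotient is a section of $C_{\bG^*}(s)/\bC$. This quotient has
order at most~$3$, and it is trivial unless~$\bG$ has type~$E_6$ or~$E_7$.

Now $W_C(K)$ is the normalizer of a parabolic subgroup of the relative Weyl group
of~$\bC$, taken modulo that parabolic subgroup. Howlett~\cite{Ho} has determined
these groups. For an irreducible Weyl group of rank at most~$8$, the reflection
subgroup of such a group has index at most~$2$, and the index is~$1$ outside
types~$D$ and~$E$. This proves the claim if $\cN = W_C(K)$. If~$\bG$ has type~$E_6$
or~$E_7$, there is at most one component of type~$D$ or~$E$. The group in question
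is then a quotient of a central extension of a cyclic group, and so it is abelian.

\smallskip
\textit{Step 2. If all components of~$\bK$ have type~$A$, then $W = \cN$.}
Let $\bG \leq \tilde\bG$ be a regular embedding. The Brauer character of~$\tilde D$,
extended by zero, is a combination of characters in Lusztig series with connected
centralizers of type~$A$. All these characters are uniform. Hence the sum~$\Phi$ of
the $\tilde M$-conjugates of~$\varphi$ is uniform. As in Step~1, only elliptic tori
occur in it. The characters $R_{\bT^*}^\bM(ss')$ and $R_{\bT^*}^\bM(s)$ agree on
$\ell$-regular elements. So on these elements~$\Phi$ is a combination of the
$R_{\bT^*}^\bM(s)$ with $\bT^* \leq \bK$ elliptic.

The $K$-classes of $F$-stable maximal tori of~$\bK$ are given by one partition for
each $F$-orbit of components. For an elliptic torus, this partition has a single
part on every orbit of linear type. In case~($\alpha$) all orbits are of linear
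type. In case~($\beta$), at most one component has rank greater than~$1$. In both
cases every automorphism of~$\bK$ commuting with~$F$ fixes each class of elliptic
tori. Thus~$\cN$ fixes~$\Phi$.

In case~($\beta$) we have $\Phi = \varphi$, and we are done. In case~($\alpha$),
take for~$J$ in~\ref{Whittaker} the whole diagram of~$\bM$. On $\ell$-regular
elements, $\Phi$ is a non-zero multiple of a single Deligne-Lusztig character.
The latter has scalar product~$\pm 1$ with the Gelfand-Graev character, so
$\Wh(\tilde D) \neq 0$. The Gelfand-Graev module of~$\tilde M$ is projective and has
a commutative endomorphism algebra. Hence $\dim \Wh(\tilde D) = 1$, and exactly one
$\tilde M$-conjugate of~$D$ has a non-zero Whittaker space. This conjugate is fixed
by~$n_w$ for all $w \in \cN$. By~\ref{Overgroups}, so is~$D$.

\smallskip
\textit{Step 3. The remaining case.}
Now we are in case~($\beta$), and $\bK = C_{\bM^*}(s)$ has type $D_4$, $D_4A_1$
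or~$D_5$. It is therefore a Levi subgroup of~$\bM^*$. Let~$\cN_0$ be the kernel of
the action of~$\cN$ on the Dynkin diagram of~$\bK$. Then $\cN/\cN_0 \leq S_3$.

We claim that $\cN_0 \leq W$. Let $\bL \leq \bM$ be an $F$-stable Levi subgroup dual
to~$\bK$, and let~$\hat s$ be the linear character of~$L$ given by~$s$. The
elements of $\cE_\ell(M,[s])$ are the $\pm R_\bL^\bM(\hat s\chi)$ with
$\chi \in \cE_\ell(L,[1])$. Here $R_\bL^\bM$ does not depend on a parabolic
subgroup, since the Mackey formula holds in~$\bM$ by~\cite{BM}.

An element of~$\cN_0$ has a representative $n \in N_G(\bL)$ which fixes~$\hat s$ and
induces an inner automorphism of $\bL/Z(\bL)$. As $Z(\bL)$ is connected, we may
adjust~$n$ by an element of~$L$ so that it centralizes $\bL/Z(\bL)$. For
$\ell$-regular $x \in L$ we then have $nxn^{-1} = xz$ with an $\ell'$-element
$z \in Z(\bL)^F$. Every $\chi \in \cE_\ell(L,[1])$ has~$z$ in its kernel. So~$n$
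fixes the restriction of~$\hat s\chi$ to the $\ell$-regular elements. Lusztig
induction commutes with this restriction, and the claim follows.

Put $\cN_1 := \cN_0 \cap W_C(K)$, a normal subgroup of~$\cN$ of index at most~$2$
in~$\cN_0$. It consists of the $F$-stable elements of the Weyl group of~$\bC$,
relative to a maximally split torus of~$\bK$, which fix all roots of~$\bK$. By
Steinberg's fixed point theorem, $\cN_1$ is the group of $F$-fixed points of the
Weyl group of the roots of~$\bC$ orthogonal to those of~$\bK$. It is therefore
generated by elements which act as reflections on~$V_K$. Hence
$\cN_1 \leq W^\circ$.

If $W = \cN$, we are done by Step~1. Otherwise $W/\cN_0$ is a proper subgroup
of~$S_3$, and so it is cyclic. Then $W/\cN_1$ is a central extension of a cyclic
group. It is thus abelian, and so is its quotient~$\Gamma$.
\end{prf}

\subsection{Two examples}
Let~$q$ have order~$3$ modulo~$\ell$. Then $\GL_3(q)$ has a unique cuspidal
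unipotent module~$\pi$. It is self-dual and has trivial central character. We use
the notation of~\ref{Classical}, with $\tilde\bG_0 = \GL_1$ and~$D_0$ trivial. Then
$W^+ = W_G(M)$, and Lemma~\ref{Stabilizer} determines~$W$.

\subsubsection{The proof of Corollary~{\rm \ref{Series}(b)}}
Let $G = \Spin_{10}^+(2) = \Omega_{10}^+(2)$ and $\ell = 7$. Note that $Z(\bG)$ is
trivial. Take $(D_1,D_2,D_3) = (\pi,1,1)$. The group~$W^\circ$ is generated by the
two commuting reflections $e_2 \leftrightarrow \pm e_3$. The group~$\Gamma$ is
generated by the sign change at $\{1,3\}$, which interchanges them. As the
permutation module of $\GL_2(2)$ of degree~$3$ is semisimple, $H^\circ$ has four
simple modules.

Two of these are $\Gamma$-stable. They label four modules of~$G$, which are
Harish-Chandra primitive because~$W$ fixes no non-zero vector. The other two form
one orbit, and for them $W_\rho = W^\circ$ fixes~$e_1$. They label a single module,
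which is Harish-Chandra induced from $\GL_3(2) \times \SL_2(2) \times \SL_2(2)$.
\hfill$\diamond$

\subsubsection{The last assertion of Theorem~{\rm \ref{Main}(c)}}
Let $G = \Spin_{18}^+(q)$ with $q \equiv 1 \pmod 4$; for instance, $q = 5$ and
$\ell = 31$. Let~$\theta$ be a character of~$\mathbb{F}_q^\times$ of order~$4$, and
put $\eta := \theta^2$. Take
$$(D_1, \ldots, D_5) = (1,\ \eta,\ \pi,\ \pi \otimes (\eta \circ \det),\ \theta).$$
The group~$\tilde W$ has order~$8$ and consists of the even sign changes of
$e_1, \ldots, e_4$. Twisting by the quadratic character of the spinor norm
interchanges~$D_1$ with~$D_2$ and~$D_3$ with~$D_4$, and it sends~$D_5$
to~$D_5^\vee$. So~$W$ has order~$16$. The elements of $W \setminus \tilde W$
interchange the lines through~$e_1$ and~$e_2$, interchange those through~$e_3$
and~$e_4$, and negate~$e_5$.

The group~$W$ contains no reflection, so $W_\rho = \Gamma = W$. It fixes no
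non-zero vector. It is not abelian, since the sign changes at $\{1,3\}$ and at
$\{2,4\}$ are conjugate in it. As~$\ell$ is odd, $W$ has a simple module~$\sigma$ of
dimension~$2$, and~$\sigma$ is induced from $\tilde W = W_{e_5}$. By
Theorem~\ref{Main}(a), the corresponding $kG$-module is Harish-Chandra
imprimitive. \hfill$\diamond$

\end{document}
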